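# The Koszul subarrangements of Weyl arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hultman proved that the Orlik–Solomon algebra of a root ideal arrangement is Koszul if and only if the arrangement is supersolvable. Le, Lowen and McCullough recently showed that this equivalence fails for general sets of roots. We determine all sets of roots, in all finite crystallographic root systems, whose Orlik–Solomon algebra is Koszul. They are the line-closed sets whose flats of rank at most four are supersolvable. We deduce that Hultman's equivalence holds for every subset of a root system exactly when there is no component $B_n$ or $C_n$ with $n\ge5$. It also holds in every type for coconvex sets, which include root ideals and inversion sets, and it holds for all regular matroids.

## 1. Introduction

Let $\Phi$ be a finite reduced crystallographic root system. We identify $R\subseteq\Phi^+$ with its simple matroid and with the arrangement $\{\alpha^\perp:\alpha\in R\}$. Let $\mathrm{OS}(R)$ be its Orlik–Solomon algebra over a fixed field $\Bbbk$.

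Flats of rank $1,2,3$ are *points*, *lines* and *planes*. A set is *2-closed* if it contains the line through any two of its points. A matroid is *line-closed* if every 2-closed set is a flat. It is *round* if it is not the union of two proper flats.

Following Tsujie [Ts], a simple matroid is *modularly extended* if one of the following holds, recursively:

* it is empty;
* it has a modularly extended modular hyperplane;
* it is the union of two modularly extended proper modular flats whose intersection is round.

The first two rules alone give the supersolvable matroids. The third includes direct sums.

### Previous results

Supersolvable implies Koszul [SY], and Koszul implies line-closed [Fa]. Koszul implies supersolvable for:

* root ideals (Hultman [Hu]);
* arbitrary subsets in type $A$ (Schenck–Suciu [SS]);
* hypersolvable arrangements [JP], arrangements with disjoint minimal broken circuits [LR], and Dirichlet arrangements [Lu].

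In 2026, Le, Lowen and McCullough [LLM] disproved this implication in general. They showed that generalized parallel connections preserve Koszulness, and found counterexamples inside $B_n$ for every $n\ge5$.

There are related results on freeness. Modularly extended arrangements are free [Ts]. Torielli and Tsujie [TT] classified the free subsets of $B_n^+$ that contain all short roots. Liang and Wang [LW] classified the free arrangements with regular matroid.

### New results

Three small matroids play a special role. One is the cographic matroid $M^*(K_{3,3})$. The others are

$$P_7=\{e_1,\ e_2,\ e_1+e_2,\ e_1\pm e_3,\ e_2\pm e_3\},$$

$$\Theta=\{e_1,e_2,e_3,e_4,\ e_1\pm e_2,\ e_3\pm e_4,\ e_1-e_3,\ e_1-e_4,\ e_2-e_3,\ e_2+e_4\}.$$

The matroid $P_7$ has five 3-point lines. Three pass through its *apex* $e_1+e_2$, and the other two are disjoint.

**Theorem A.** *For every $\Phi$ and every subset $R\subseteq\Phi^+$, the following are equivalent.*

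* (a) $\mathrm{OS}(R)$ *is Koszul.*
* (b) $R$ *is line-closed and free.*
* (c) $R$ *is line-closed, and every flat of rank at most $4$ is supersolvable.*
* (d) $R$ *is modularly extended.*

*If $\Phi$ has no component $F_4$, these are also equivalent to:*

* (e) $R$ *is line-closed and has no flat isomorphic to $P_7$, $M^*(K_{3,3})$ or $\Theta$.*

Call $R$ *coconvex* if, whenever $\alpha,\beta\in\Phi^+$ and $\alpha+\beta\in R$, at least one of $\alpha,\beta$ lies in $R$. Root ideals and inversion sets of Weyl group elements are coconvex.

**Theorem B.** *Koszulness of the Orlik–Solomon algebra is equivalent to supersolvability for:*

1. *all subsets of $\Phi^+$, if $\Phi$ has no component $B_n$ or $C_n$ with $n\ge5$;*
2. *all coconvex subsets of $\Phi^+$, for every $\Phi$;*
3. *all simple regular matroids.*

The counterexamples of [LLM] show that the hypothesis in (1) is sharp. Part (2) contains Hultman's Koszul theorem, and parts (1) and (3) each contain the theorem of Schenck and Suciu.

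The implications (d)⇒(a) and (d)⇒(b) follow from [LLM] and [Ts]. The new content is their converses, the criteria (c) and (e), and Theorem B. The proofs use no computer calculation.

## 2. Preliminaries

Matroids are simple, and vectors are considered up to nonzero scalars. A line is *long* if it has at least three points. Two points are *linked* if their line is long. In a line-closed matroid, a set of pairwise unlinked points is therefore a flat.

We use the following standard facts [Ox, Br, Di].

* A hyperplane is modular if and only if it meets every line.
* In a matroid representable over $\mathbb F_q$, a line with $q+1$ points is modular, and a flat of corank two lies in at most $q+1$ hyperplanes.
* (Tutte) If every flat of corank two lies in at most three hyperplanes, the matroid is binary. A binary matroid representable over $\mathbb R$ is regular.
* (Dirac) In a chordal graph, minimal separating sets are cliques. If $Q$ is a clique other than the whole vertex set, some vertex outside $Q$ has a clique as its neighbourhood.
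* Contracting edges preserves chordality.

Let $F$ be a modular flat of corank two in $M$. Call the lines disjoint from $F$ *transversals*. Stanley's modular factorization [St] of the characteristic polynomial gives

$$\chi_M(t)=\chi_F(t)\,(t^2-nt+c),\qquad n=|M\setminus F|,\qquad c=\sum_{\ell\text{ transversal}}(|\ell|-1).\tag{1}$$

Take for $F$ the apex of $P_7$, a long line of $M^*(K_{3,3})$, or the line $\{e_1,e_2,e_1\pm e_2\}$ of $\Theta$. The three characteristic polynomials are then, respectively,

$$(t-1)(t^2-6t+10),\quad (t-1)(t-2)(t^2-6t+10),\quad (t-1)(t-3)(t^2-8t+17).$$

Call a nonempty matroid *obstructed* if the largest modulus of a root of its characteristic polynomial is not itself a root. The three matroids above are obstructed.

**Lemma 2.1.** *A matroid with Koszul Orlik–Solomon algebra has no obstructed flat. Neither does a supersolvable matroid, nor the matroid of a free arrangement.*

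*Proof.* Let $F$ be a flat of $M$. Sending the generators outside $F$ to zero makes $\mathrm{OS}(F)$ an algebra retract of $\mathrm{OS}(M)$. Hence Koszulness passes to $F$.

Let $\rho_i$ be the roots of $\chi_F$. If $\mathrm{OS}(F)$ is Koszul, then $\prod_i(1-\rho_it)^{-1}$ is the Hilbert series of its Koszul dual, so it has nonnegative coefficients. By Pringsheim's theorem, $\max|\rho_i|$ is one of the $\rho_i$.

Supersolvability and freeness also pass to flats, and each forces the roots to be nonnegative integers [OT]. ∎

The next lemma follows from [LLM, Theorems B and C]. We include a short proof using the same ingredients.

**Lemma 2.2.** *A modularly extended matroid has Koszul Orlik–Solomon algebra.*

*Proof.* If $F$ is modular in $M$, then $\mathrm{OS}(M)$ is a free $\mathrm{OS}(F)$-module [Te]. Put $A(M,F)=\mathrm{OS}(M)\otimes_{\mathrm{OS}(F)}\Bbbk$. If $\mathrm{OS}(F)$ is Koszul, this quotient algebra has a linear free resolution over $\mathrm{OS}(M)$. In that case $\mathrm{OS}(M)$ is Koszul if and only if $A(M,F)$ is [PP, Ch. 2, §5].

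Now use induction. If $F$ is a modular hyperplane, $A(M,F)$ vanishes above degree one and is Koszul.

If $M=X\cup Y$ with $X,Y$ modular, then $T=X\cap Y$ is modular and $\chi_M\chi_T=\chi_X\chi_Y$ [Br]. Comparing Hilbert series shows that the surjection $A(Y,T)\to A(M,X)$ is an isomorphism. If $\mathrm{OS}(X)$ and $\mathrm{OS}(Y)$ are Koszul, so in turn are $\mathrm{OS}(T)$, $A(Y,T)$ and $\mathrm{OS}(M)$. ∎

**Lemma 2.3.** *Let $M$ be line-closed.*

1. *Flats and simplified contractions of $M$ are line-closed.*
2. *Suppose $M=X\cup Y$ with $X,Y$ flats. Then a set is a flat if and only if it meets both $X$ and $Y$ in flats. Moreover, $r(X)+r(Y)=r(M)+r(X\cap Y)$.*

*Proof.* (1) The statement for flats is clear. A 2-closed set of a contraction pulls back, together with the contracted flat, to a 2-closed set of $M$.

(2) Every long line lies in $X$ or in $Y$, which gives the first assertion. Thus $F\mapsto F\cap Y$ is an isomorphism between the intervals $[X,M]$ and $[X\cap Y,Y]$. Compare their lengths. ∎

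**Lemma 2.4.** *Let $R\subseteq\Phi^+$ be line-closed. If $\Phi$ is simply laced, then $R$ is regular. If $\Phi$ has no component $G_2$, then $R$ is ternary.*

*Proof.* Take $p=2$ in the first case and $p=3$ in the second. Any three collinear roots satisfy an integer relation with all coefficients prime to $p$.

Let $\Lambda=\mathbb ZR$, and let $N$ be the matroid on $R$ represented by its image in $\Lambda/p\Lambda$. Every flat of $N$ is 2-closed in $R$, hence is a flat of $R$. So every basis of $R$ spans $N$. The ranks of $R$ and $N$ agree, so it is a basis of $N$. Conversely, independence modulo $p$ implies independence over $\mathbb Q$. Thus $N=R$. ∎

## 3. Regular matroids

Seymour's theorem [Se] implies that a regular matroid which is not graphic, cographic or $R_{10}$ has one of the following: a 1-separation, a 2-separation, or a 3-separation with at least four elements on each side. Our use of it parallels the treatment of freeness in [LW].

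**Proposition 3.1.** *A line-closed regular matroid $M$ with no flat isomorphic to $M^*(K_{3,3})$ is the cycle matroid of a chordal graph. In particular, it is supersolvable.*

*Proof.* An induced cycle of length at least four, with one edge removed, is 2-closed but not a flat. So it suffices to show that $M$ is graphic. We use induction on $|M|$.

**Case 1: $M$ has one of the separations above.** Since $M$ is simple and binary, any four elements have rank at least three. It follows that the closures $X,Y$ of the two sides are proper flats. By Lemma 2.3, $T=X\cap Y$ has rank at most two.

Among all covers of $M$ by two proper flats, choose $X,Y$ with $r(T)$ least. Both are graphic by induction. If $T$ is empty, a point or a triangle, glue the two graphs along $T$. By Lemma 2.3, the cycle matroid of the result has the same flats as $M$.

It remains to exclude $T=\{a,b\}$. Suppose that $a,b$ lie in a circuit $C$ of $X$ and in a circuit $D$ of $Y$. The flats $\mathrm{cl}(C\setminus T)$ and $\mathrm{cl}(D\setminus T)$ avoid $T$. By Lemma 2.3 their union is a flat, and its rank is the sum of their ranks. This is impossible, since both binary spans contain $a+b$.

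So we may assume $X=X_a\oplus X_b$ with $a\in X_a$ and $b\in X_b$. As $X\not\subseteq Y$, we may also assume $X_a\ne\{a\}$. Then $X_a$ and $X_b\cup Y$ are proper flats that cover $M$ and meet in $\{a\}$. This contradicts the choice of $T$.

**Case 2: $M$ has no such separation.** The matroid $R_{10}$ has circuits but no long lines, so it is not line-closed. If $M$ is not graphic, then $M=M^*(G)$ with $G$ simple, 3-connected and nonplanar.

Long lines are 3-edge bonds. If both sides of such a bond had at least two vertices, each side would contain at least three edges. Assigning one bond edge to one side and two to the other would give an excluded 3-separation. So every long line is the star of a vertex of degree three.

Flats of $M$ are complements of unions of cycles. Line-closedness therefore implies that an edge set is a union of cycles, provided no vertex of degree three in $G$ meets it in exactly one edge.

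Suppose $w$ has degree at least four. A cycle of $G-w$ together with a shortest path from it to $w$ violates this condition. So $G$ is cubic. Two disjoint cycles joined by a shortest path also violate it, so $G$ has no two disjoint cycles.

Let $C$ be a shortest cycle, of length $g$. Then $G-C$ is a forest, say on $f$ vertices, and exactly $g$ edges join it to $C$. Hence $g\ge f+2$. If $g\ge5$, no vertex outside $C$ has two neighbours on $C$, which gives $f\ge g$, a contradiction. So $g\le4$ and $G$ has at most six vertices. Thus $G=K_{3,3}$, contrary to hypothesis. ∎

## 4. Rank three

**Lemma 4.1.** *Let $N$ be a real configuration of rank three. Suppose $p$ lies on exactly three lines, whose other points form the sets $A,B,C$. Suppose every triple in $A\times B\times C$ contains a linked pair. Then either two of these sets are completely linked to each other, or $N\cong P_7$ with apex $p$.*

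*Proof.* Take $p=(0,0,1)$ and write the other points as $(1,0,a)$, $(0,1,b)$, $(-1,-1,c)$. This identifies $A,B,C$ with subsets of $\mathbb R$, and a triple is collinear exactly when $a+b+c=0$. The hypothesis gives

$$(a,b)\text{ unlinked}\ \Longrightarrow\ -C\subseteq(a+B)\cup(A+b).\tag{2}$$

Assume no two of the sets are completely linked. If $A=\{a\}$, then (2) shows that $A$ and $C$ are completely linked. By symmetry, each set therefore has at least two elements.

Label the sets so that $C$ has the largest diameter. Let $\sigma=\max A+\max B+\max C$. Two of the three maxima are linked, so subtracting $\sigma$ from the third gives an element of its set. Thus $\sigma\le\operatorname{diam}C$, that is,

$$\max A+\max B\le-\min C.$$

Similarly, $\min A+\min B\ge-\max C$. By (2), every unlinked pair $(a,b)$ contains a maximum and a minimum. It is therefore $(\max A,\min B)$ or $(\min A,\max B)$.

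After translating, and exchanging $A$ and $B$ if necessary, assume that $\max A=0=\min B$ and that $(0,0)$ is unlinked. Then $-C\subseteq(A\cup B)\setminus\{0\}$.

Let $x$ be the largest negative element of $A$, and $y$ the smallest positive element of $B$. Since $x<x+y<y$, we have $x+y\notin-C$. So $(x,y)$ is unlinked and must equal $(\min A,\max B)$. Hence $A=\{x,0\}$, $B=\{0,y\}$ and $-C=\{x,y\}$. This is $P_7$. ∎

**Lemma 4.2.** *Let $N$ be a real configuration of rank three with ternary matroid.*

1. *If $N$ is line-closed, it is supersolvable or isomorphic to $P_7$.*
2. *If $N$ is supersolvable with no 4-point line, it is one of the following: three points; a 3-point line and a point; two intersecting 3-point lines; $M(K_4)$. In particular, each point lies on at most three lines, and any two long lines meet.*

*Proof.* (1) A 4-point line is modular, so assume there is none. If a point lies on only two lines, both are modular. If a point lies on exactly three lines, Lemma 4.1 applies by line-closedness. When two of the sets there are completely linked, the third line is modular.

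Otherwise every point lies on four lines. Put $n=|N|$. Each point lies on $n-5$ long lines, so $3\mid n(n-5)$ and $n\in\{5,6,8,9\}$.

For $n=5$ there are no long lines, and for $n=6$ the configuration consists of two disjoint lines. Neither is line-closed. For $n=8$ we have the Möbius–Kantor configuration, which has no real realization. The case $n=9$ contradicts the Sylvester–Gallai theorem.

(2) Let $\ell$ be a modular line. Every line joining two points outside $\ell$ meets $\ell$, so no three outside points are collinear. Four outside points would force a Fano plane, which is not real. Three give $M(K_4)$. One or two give the remaining configurations. ∎

A real 4-point line is *harmonic* if it is projectively equivalent to $B_2^+$.

**Lemma 4.3.** *Let $N$ be a real configuration of rank three with ternary matroid and two harmonic lines. In suitable coordinates the lines are*

$$\{e_1,e_2,e_1\pm e_2\}\quad\text{and}\quad\{e_1,e_3,e_1\pm e_3\}.$$

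*In any such coordinates, $N\subseteq B_3^+$ up to scaling.*

*Proof.* The lines are modular, so they meet. Take $e_1$ to be the common point, and $e_2,e_3$ to be its suitably scaled harmonic conjugates.

Any further point $y$ has $y_2y_3\ne0$. For $s\in\{0,\pm1\}$, the line through $y$ and $e_3+se_1$ meets the first harmonic line at $(y_1-sy_3,y_2,0)$. So the three numbers $(y_1-sy_3)/y_2$ are $0,1,-1$ in some order. This gives $y_1=0$ and $y_3=\pm y_2$. ∎

## 5. Rank four

**Proposition 5.1.** *Let $R\subseteq\Phi^+$ be line-closed of rank four, with every plane supersolvable. Then $R$ is supersolvable or obstructed.*

*Proof.* It suffices to find a modular plane or to show that $R$ is obstructed.

**Step 1: reduction to round $R$.** Suppose $R=X\cup Y$ with $X,Y$ planes. By Lemma 2.3, $X\cap Y$ is a line. If neither plane is modular, there are lines $\ell\subseteq X\setminus Y$ and $\ell'\subseteq Y\setminus X$. By Lemma 2.3, $\ell\cup\ell'$ is a flat of rank four. But it misses $X\cap Y$, a contradiction.

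From now on $R$ is round. It therefore spans an irreducible root system of rank four, and it is ternary by Lemma 2.4.

**Step 2: no 4-point line.** For $f\in R$, let $N_f$ be the simplification of $R/f$. It is real, ternary, round and line-closed. By Lemma 4.2(2), applied to the planes through $f$, it has no 4-point line. By Lemma 4.2 it is therefore $M(K_4)$ or $P_7$.

Suppose some plane $P$ is $M(K_4)$. For $f\notin P$, the plane $P$ embeds in $N_f$. Since $P_7$ does not contain $M(K_4)$, this embedding is onto. So every line through $f$ meets $P$, and $P$ is modular.

Suppose instead that no plane is $M(K_4)$. Let $n=|R|$, let $b$ be the number of long lines, and let $\lambda_f$ be the number of long lines through $f$. The list in Lemma 4.2(2) has two consequences.

* Two long lines through $f$ give unlinked points of $N_f$. As $N_f$ has no three pairwise unlinked points, $\lambda_f\le2$.
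* Long lines of $N_f$ correspond bijectively to long lines of $R$ missing $f$.

Thus $(n,b)=(7+\lambda_f,4+\lambda_f)$ if $N_f\cong M(K_4)$, and $(n,b)=(8+\lambda_f,5+\lambda_f)$ if $N_f\cong P_7$. Hence

$$3(n-3)=3b=\sum_f\lambda_f\le n\cdot\min(2,n-7).$$

This forces $n=9$ and $\lambda_f=2$ for all $f$. So every $N_f$ is $M(K_4)$, and every line lies in at most three planes. Thus $R$ is regular. By Proposition 3.1, it is supersolvable or is $M^*(K_{3,3})$, which is obstructed.

**Step 3: a 4-point line.** Now let $L$ be a 4-point line. The ambient system is $B_4$, $C_4$ or $F_4$. After scaling we may assume that $R$ lies in $F_4$, whose root directions are

$$e_i,\qquad e_i\pm e_j,\qquad(\pm1,\pm1,\pm1,1).$$

All 4-point lines are harmonic and modular.

By roundness, $L$ lies in three or four planes. These partition $R\setminus L$ into *classes*. Two points of the same class span a line meeting $L$. Two points of different classes span a transversal. By (1) with $F=L$,

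$$n\ge6\ \text{ and }\ n^2<4c\quad\Longrightarrow\quad R\text{ is obstructed},\tag{3}$$

because the nonreal roots then have modulus $\sqrt c>3$.

Suppose there are three classes. Project $R$ from a generic vector in the span of $L$. The line $L$ becomes a point $p$. The lines of the image are the transversals and the three classes with $p$ added.

Three pairwise unlinked points outside $L$ would form a plane missing the modular line $L$. So Lemma 4.1 applies. If two classes are completely linked, the plane containing $L$ and the third class is modular. Otherwise $(n,c)=(6,10)$, and (3) applies.

We may therefore assume that **every 4-point line lies in four planes**.

There is then a second 4-point line. Indeed, the union of two planes through $L$ is not a flat, so some transversal is long. Suppose it has only three points. With a point of the fourth class it spans a plane $\Pi$ that meets $L$ in a single point. That point lies on four lines of $\Pi$. By Lemma 4.2(2), $\Pi$ contains a 4-point line.

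**Step 4: two 4-point lines meet.** They span a subsystem $B_3$ or $C_3$ of $F_4$. Apply the Weyl group and, if necessary, the similarity exchanging long and short root directions. We may then take the lines to be

$$L=\{e_1,e_2,e_1\pm e_2\},\qquad L'=\{e_1,e_3,e_1\pm e_3\}.$$

Let $P$ be their plane. Write the points outside $P$ as $e_4+y$, with $y$ in a set

$$Y\subseteq\{0,\pm e_1,\pm e_2,\pm e_3\}\cup\{\pm1\}^3.$$

Lemma 4.3, applied to the contraction by $e_4+y$, shows that the difference of any two elements of $Y$ is parallel to a root of $B_3$. Since $L$ and $L'$ each lie in four planes, each of the coordinates $y_2,y_3$ takes all three values $0,\pm1$ on $Y$.

Suppose $Y$ contains a cube vertex $v\in\{\pm1\}^3$. The condition on differences excludes $0$ and each $-v_ie_i$ from $Y$. For $i=2,3$, an element with $y_i=-v_i$ must then be another cube vertex, and that vertex excludes $v_ie_i$.

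So an element with $y_2=0$ must be $\varepsilon e_1$ for some sign $\varepsilon$. All cube vertices in $Y$ then have first coordinate $\varepsilon$, and $-\varepsilon e_1\notin Y$. Thus $y_1=\varepsilon$ throughout $Y$, so $R\setminus P$ has rank at most three. This contradicts roundness.

Hence $R\subseteq B_4^+$, and $R$ contains $e_4\pm e_2$ and $e_4\pm e_3$. If $P=B_3^+$, it is modular. Otherwise, after a sign change, $e_2-e_3\notin R$.

For either sign $\varepsilon$, the span of the three points $e_4+e_2$, $e_4+e_3$, $\varepsilon e_1+e_2$ contains $\varepsilon e_1+e_3\in R$. So two of the three are linked. The only possibility is that $e_4-\varepsilon e_1\in R$.

Also $e_4\in R$. Otherwise the plane on the coordinates $2,3,4$ has two disjoint long lines and no 4-point line, contrary to Lemma 4.2(2).

Thus $R$ contains the whole system $B_3^+$ on the coordinates $1,2,4$. This is a modular plane.

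**Step 5: no two 4-point lines meet.** Take two disjoint 4-point lines $L,L'$. By modularity, each other point $x$ lies on a unique line $\{p,x,q\}$ with $p\in L$ and $q\in L'$. Regard $x$ as the edge $pq$ of a simple bipartite graph $\Gamma$ on $L\cup L'$.

By roundness, no pair $p\in L$, $q\in L'$ covers all edges. In particular, $\Gamma$ has two disjoint edges.

*We claim that every degree $d_v$ in $\Gamma$ is at most two.* By symmetry, suppose $q\in L'$ has degree at least three. Its class $K$, relative to $L$, has at least four points. No three are collinear, since that would give a 4-point line meeting $L$.

Let $y=pq'$ be any edge with $q'\ne q$, and project from $y$. The projection is a linear isomorphism on the span of $L\cup K$. The images of $L$ and $L'$ meet at the image of $p$.

In the coordinates of Lemma 4.3, $p$ maps to $e_1$, and $K$ maps into $\{e_3,e_3\pm e_1,e_3\pm e_2\}$. Having no three collinear points, $K$ maps onto $\{e_3\pm e_1,e_3\pm e_2\}$. The point $q$ maps to one of $e_3\pm e_1$.

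So, with $L$ at infinity, $K$ is the vertex set of a real parallelogram, and $p$ is the direction of its diagonal through $q$. This determines $p$ independently of $y$. Then $p,q$ cover all edges, a contradiction. The claim follows.

We now compute (1) for $F=L$. Let $m\ge2$ be the number of edges, so $n=4+m\ge6$. The classes have sizes $a_q=1+d_q$ for $q\in L'$. Let $t_j$ count the transversals with $j$ points. Then

$$\sum_{q<q'}a_qa_{q'}=t_2+3t_3+6t_4,\qquad c=t_2+2t_3+3t_4.$$

Therefore $n^2-4c=\sum_qa_q^2-2(t_2+t_3)$.

A transversal meeting $L'$ in exactly one point joins an edge $pq$ to one of the three points of $L'\setminus\{q\}$. It has at most three points. Those with three points correspond to the pairs of edges with a common end in $L$. Hence

$$t_2+t_3=3m-\sum_{p\in L}\binom{d_p}2+s,$$

where $s$ counts the lines with at most three points that miss both $L$ and $L'$. Substituting gives

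$$n^2-4c=4-2s+\sum_{v\in L\cup L'}d_v\left(d_v-\tfrac52\right).$$

Each nonisolated vertex contributes at most $-1$. Two disjoint edges span a line missing $L\cup L'$. If this line has at most three points, then $s\ge1$ and at least four vertices are nonisolated. If it has four points, all eight vertices are nonisolated. In both cases $n^2<4c$, and (3) applies. ∎

## 6. Types B and C

The systems $B_n$ and $C_n$ have the same root directions, so let $R\subseteq B_n^+$.

Put $V=\{1,\dots,n\}$ and $J=\{i:e_i\in R\}$. Regard $e_i-e_j$ as a positive edge and $e_i+e_j$ as a negative edge. Let $G$ be the underlying simple graph on $V$. An edge of $G$ is *double* if both signs occur in $R$, and *single* otherwise. For $U\subseteq V$, let $R[U]$ be the flat of points supported in $U$.

*Switching* a vertex means changing the sign of its coordinate. The sign of a path or cycle is the product of its edge signs. A signed graph is *balanced* if it can be switched to have only positive edges. Equivalently, it has no negative cycle, where a double edge counts as a negative cycle.

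Call the vectors $\pm e_i$ *signed vertices*. For distinct signed vertices, write $\alpha\sim\beta$, and call them *joined*, if $\alpha-\beta$ is parallel to a point of $R$. In particular, $e_i\sim-e_i$ exactly when $i\in J$.

There are two kinds of long line:

* sets $R[\{i,j\}]$ with at least three points;
* triples $\{\alpha-\beta,\ \beta-\gamma,\ \alpha-\gamma\}$ on three distinct vertices.

Call $v\in V$ *simplicial* if both of the following hold:

* the signed vertices other than $-e_v$ that are joined to $e_v$ are pairwise joined;
* if $v\in J$, all neighbours of $v$ lie in $J$.

In that case any two points involving $v$ span a line meeting $R[V\setminus v]$. So $R[V\setminus v]$ is a modular hyperplane, provided some point involves $v$.

**Proposition 6.1.** *Suppose $R$ is line-closed with no flat isomorphic to $P_7$ or $\Theta$. Suppose $G$ is connected and $J\ne\emptyset$. Then either there is a simplicial vertex, or $J=V$ and $G$ has a separating clique all of whose edges are double.*

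We assume these hypotheses throughout this section. The case $J=V$ parallels the structure theory developed for freeness in [TT], and (S2) below is the threshold condition familiar from [ER].

We first record a consequence of line-closedness.

**(S0)** *If a set $W$ of signed vertices contains no opposite pair, the graph $(W,\sim)$ is chordal.*

Indeed, in an induced cycle of length at least four, all edges but one give pairwise unlinked points whose span contains the last edge.

**Lemma 6.2.** *Let $K\subseteq V$ be nonempty, with no negative edge inside $K$. Let $N$ be the set of signed vertices on $V\setminus K$ that are joined to some $e_v$ with $v\in K$. Suppose the elements of $N$ are pairwise joined, and that $K\cap J=\emptyset$ or $J=V$. Then $K$ contains a simplicial vertex.*

*Proof.* Let $H$ be the graph defined by $\sim$ on $\{e_v:v\in K\}\cup N$. An induced cycle of length at least four contains at most two elements of the clique $N$. By (S0), it has the form

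$$e_a,\ e_{v_1},\dots,e_{v_m},\ -e_a\qquad(m\ge2).$$

The points $e_a-e_{v_1},\ e_{v_1}-e_{v_2},\dots,e_{v_m}+e_a$ are pairwise unlinked. For the first and last, this uses $e_{v_1}+e_{v_m}\notin R$. But their span contains $e_a\in R$, a contradiction.

So $H$ is chordal. By Dirac's theorem, some $e_v$ with $v\in K$ has a clique as its neighbourhood in $H$. This $v$ is simplicial. ∎

### The case $J\ne V$

Let $K$ be a component of $G-J$, and let $a\in J$ have a neighbour in $K$. The set $R[K]\cup\{e_a\}$ is 2-closed, so its span contains no edge from $a$ to $K$. Hence $R[K]$ has rank less than $|K|$. As $K$ is connected, it is balanced. Switch so that all its edges are positive.

Define $N$ as in Lemma 6.2. It suffices to show that the elements of $N$ are pairwise joined.

Suppose not. Choose distinct unjoined $\alpha,\beta\in N$ and a path $\alpha,e_{v_1},\dots,e_{v_m},\beta$ with all $v_i\in K$. Take $m$ least over all such choices, so the path is induced. Neighbours of $K$ lie in $J$, so $\beta\ne-\alpha$. After switching, $\alpha=e_a$ and $\beta=e_b$ with $a,b\in J$.

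Let $Z$ be the set of points given by the edges of the path. The span of $Z\cup\{e_a\}$ contains $e_b$, so two points of $Z\cup\{e_a\}$ are linked. They can only be $e_a$ and $e_a-e_{v_1}$. As $v_1\notin J$, this gives $e_a+e_{v_1}\in R$. Similarly, $e_b+e_{v_m}\in R$.

Thus $-e_a,e_{v_1},\dots,e_{v_m},-e_b$ is another minimal path between unjoined elements of $N$, so it is also induced. The flat $R[\{a,b,v_1,\dots,v_m\}]$ therefore consists of

$$Z\cup\{e_a,\ e_b,\ e_a+e_{v_1},\ e_b+e_{v_m}\}$$

and possibly $e_a+e_b$. There are three cases.

* If $e_a+e_b\notin R$, then $R[\{a,v_1,\dots,v_m\}]\cup\{e_b\}$ is 2-closed but not a flat.
* If $e_a+e_b\in R$ and $m=1$, the flat is $P_7$.
* If $e_a+e_b\in R$ and $m\ge2$, the points of $Z\cup\{e_a+e_b\}$ are pairwise unlinked, yet their span contains $e_a$.

Each case is a contradiction. So $K$ contains a simplicial vertex.

### The case $J=V$

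We need four facts.

**(S1)** *The graph $G$ is chordal, and every triangle of single edges is positive.*

A negative induced cycle of single edges would give pairwise unlinked points whose span contains the $e_i$ on the cycle. So there is no such cycle. Any other induced cycle of length at least four can be signed positively, contrary to (S0).

**(S2)** *Every nonempty clique $Q$ has a hub: a vertex $z$ such that $zx$ is single whenever $x\ne z$ lies on a single edge of $Q$.*

First we show that $Q$ has no distinct vertices $x,y,z,t$ with $xy,zt$ double and $yz,tx$ single. Given such vertices, switch so that $yz$ and $tx$ are positive.

If $xz$ and $yt$ occur with a common sign, we may make that sign positive by switching both $y$ and $z$. Then $e_x,e_z,-e_t,-e_y$ is an induced 4-cycle, contrary to (S0). Otherwise $xz$ and $yt$ are single with opposite signs, and the flat on these four vertices is $\Theta$.

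Now let $z$ lie on the largest number of single edges of $Q$. Suppose $zx$ is double and $xt$ is single. Comparing $z$ with $t$ gives a vertex $y\notin\{x,z,t\}$ with $zy$ single and $ty$ double. This is the excluded pattern, so $z$ is a hub.

**(S3)** *Suppose $v$ and its neighbours form a clique $Q$. If $v$ is not simplicial, it has neighbours $a,b$ with $va$ double and $ab$ single. In particular, if $v$ is a hub of $Q$, it is simplicial.*

Take two unjoined signed neighbours of $e_v$ other than $-e_v$. They lie on distinct vertices $a,b$, and $ab$ is single. If $va$ and $vb$ were both single, the triangle would be negative, contrary to (S1).

**(S4)** *Let $ab$ be a single edge. There cannot be two signed $a$–$b$ paths, both of sign opposite to $ab$, whose interiors are disjoint and have no edge between them.*

Otherwise, switch so that all edges of both paths are positive. Then $e_a\not\sim e_b$. Shortest positive paths through the two interiors form an induced cycle that contradicts (S0).

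*Completion of the proof of Proposition 6.1.* If $G$ is complete, (S2) and (S3) give a simplicial vertex. Otherwise let $S$ be a separating set of minimum size. It is a clique by (S1), and we may assume it contains a single edge.

Let $C_1,C_2$ be two components of $G-S$. Each vertex of $S$ has a neighbour in both. Let $b$ be a hub of $S$, and switch so that the single edges of $S$ at $b$ are positive. By (S1), all single edges of $S$ are then positive.

For a single edge $ba$ of $S$, call $C_i$ *good at $a$* if the signed graph on $C_i\cup\{a,b\}$ is balanced.

*At least one of $C_1,C_2$ is good at $a$.* By minimality of $|S|$, the graph $G-(S\setminus\{a,b\})$ is 2-connected. Hence so is $G[C_i\cup\{a,b\}]$. If the latter contains a negative cycle, Menger's theorem gives two disjoint paths from $a$ and $b$ to that cycle. Going around the cycle in the two possible ways gives $a$–$b$ paths of both signs. By (S4), this cannot happen for both $i=1$ and $i=2$.

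If $C_i$ is good at some vertex, switch inside $C_i$ so that all edges on $C_i\cup\{b\}$ are positive. After this, $C_i$ is good at $a$ exactly when all edges from $C_i$ to $a$ are positive.

Suppose some $C_i$ is good at every $a\in S$ with $ba$ single. Then its signed neighbours are pairwise joined, and Lemma 6.2 gives a simplicial vertex.

Otherwise $C_1$ is not good at some $a$, and $C_2$ is not good at some $c$. Then $C_2$ is good at $a$, $C_1$ is good at $c$, and $a\ne c$. Consider

$$W=\{e_v:v\in C_1\cup C_2\cup\{b\}\}\cup\{-e_a,-e_c\}.$$

Contracting $C_1$ and $C_2$ in $(W,\sim)$ gives the chordless 5-cycle $e_b,\ C_1,\ -e_a,\ -e_c,\ C_2$. This contradicts (S0). ∎

## 7. Proofs of the main theorems

### Proof of Theorem A

**(d)⇒(a), (b).** Lemma 2.2 gives (a). Line-closedness then follows from [Fa], and freeness from [Ts].

**(a)⇒(c) and (b)⇒(c).** In either case $R$ is line-closed, and by Lemma 2.1 it has no obstructed flat. Suppose $F$ is a minimal nonsupersolvable flat of rank at most four. It is connected of rank three or four, so it lies in an irreducible component other than $G_2$. By Lemmas 2.4 and 4.2 and Proposition 5.1, $F$ is obstructed. This is a contradiction.

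**(c)⇒(e).** The three excluded matroids have rank at most four and are not supersolvable.

**(c)⇒(d), and (e)⇒(d) when there is no component $F_4$.** Both hypotheses pass to flats, so we use induction on the rank. We may assume that $R$ is connected, and hence lies in one irreducible component of $\Phi$.

In type $G_2$, every subset is supersolvable. In type $F_4$, $R$ is supersolvable by (c). In types $A,D,E$, it is supersolvable by Lemma 2.4 and Proposition 3.1.

In types $B$ and $C$, discard unused coordinates, so that $G$ is connected. If $J=\emptyset$, then $R$ lies in type $D$. Otherwise apply Proposition 6.1. A simplicial vertex gives a modular hyperplane, and induction applies.

In the remaining case $R=R[V_1]\cup R[V_2]$ is a union of two proper flats. Their intersection $R[S]$, where $S=V_1\cap V_2$, is the full type $B$ system on $S$.

The flat $R[S]$ is round, since its basis $\{e_i:i\in S\}$ is pairwise linked. It is modular in $B_n^+$, hence in each $R[V_i]$. By Lemma 2.3, $R$ is the generalized parallel connection of the $R[V_i]$ along $R[S]$. Both $R[V_i]$ are therefore modular in $R$ [Br]. By induction, $R$ is modularly extended. ∎

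### Proof of Theorem B

Supersolvable implies Koszul, so we prove the converses.

Part (3) follows from [Fa], Lemma 2.1 and Proposition 3.1.

For (1), treat the components of $\Phi$ separately. Each is simply laced or has rank at most four. Use Lemma 2.4 and part (3) in the first case, and Theorem A(c) in the second.

For (2), let $R$ be a counterexample of least rank. For any subspace $U$, the set $R\cap U$ is coconvex in $\Phi\cap U$. So we may assume that $R$ spans the ambient space, and every proper flat of $R$ is supersolvable. Thus $R$ is connected and has no modular hyperplane.

By (1), $\Phi$ is $B_n$ or $C_n$, and $J\ne\emptyset$. There is no simplicial vertex. So Proposition 6.1 gives $J=V$, and (S1)–(S4) hold.

Use the standard positive system, which contains $e_i\pm e_j$ for $i<j$. Coconvexity implies:

$$u<w\text{ nonadjacent and }ua\text{ double}\quad\Longrightarrow\quad wa\text{ double}.\tag{4}$$

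Indeed, $e_u+e_a=(e_u-e_w)+(e_w+e_a)$ gives $e_w+e_a\in R$. For the other sign, use $e_u+e_a=(e_u+e_w)+(e_a-e_w)$ if $a<w$, and $e_u-e_a=(e_u-e_w)+(e_w-e_a)$ if $a>w$.

Since $G$ is chordal, some vertex has a clique as its closed neighbourhood. Let $u$ be the least such vertex, let $Q$ be its closed neighbourhood, and let $z$ be a hub of $Q$. As $z$ is not simplicial, (S3) shows that it has a neighbour in some component $C$ of $G-Q$. In particular, $z\ne u$.

*There is $a\in Q\setminus\{u,z\}$ with $ua$ double and $za$ single.* By (S3), $u$ has neighbours $a',b'$ with $ua'$ double and $a'b'$ single. If $a'\ne z$, take $a=a'$. If $a'=z$, then $uz$ is double, so $u$ lies on no single edge of $Q$; take $a=b'$.

Dirac's theorem, applied to $G[C\cup Q]$, gives $w\in C$ whose neighbourhood in $G$ is a clique. Then $w>u$, and $w$ is not adjacent to $u$. By (4), $wa$ is double.

Consider the path $z,u,a$, and a path from $z$ through $C$ that ends with the edge $wa$. Each contains a double edge, so each can be given the sign opposite to $za$. Their interiors are disjoint, with no edge between them. This contradicts (S4). ∎
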